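# Assortment Optimization under Simply Scalable Choice: A Black-Box Approximation Scheme and Its Query Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segev (2026) obtained a polynomial-time approximation scheme for assortment optimization under the Mallows model by showing that its choice probabilities come from independent utilities. That paper asks whether the approach extends to generalized Mallows models, top-$k$ lists, and mixtures.

We show that an approximation scheme requires neither independent utilities nor a formula for the choice probabilities. It suffices that the products can be ordered by how much demand they take from other products. This holds in every simply scalable choice model. For all such models, we compute a $(1-\epsilon)$-approximate assortment with $n^{O(\epsilon^{-1}\log\epsilon^{-1})}$ oracle queries and operations, also under cardinality constraints. If the products split into $w$ ordered chains, the exponent grows by a factor of $w$. We prove that this exponent is optimal up to the factor $\log\epsilon^{-1}$. As consequences, we obtain approximation schemes for the stagewise generalized Mallows model, for the Spearman and top-$k$ Mallows models, and for mixtures of arbitrarily many Mallows or logit segments that agree on the order of the products.

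## 1 Introduction

A seller who adds a product to an assortment gains its sales and loses some sales of the other products. For general distributions over rankings, optimizing this trade-off is hard even approximately. Algorithms are therefore usually designed for one parametric model at a time. The Mallows (1957) model is an instructive case: ten years passed between the first study of its assortment problem and the first unrestricted polynomial-time approximation scheme (PTAS).

**An axiom in place of a formula.** Mathematical psychology classifies choice models by their qualitative properties. One of the oldest is *simple scalability* (Krantz, 1964; Tversky, 1972). Each alternative has a scalar attractiveness, and its choice probability rises with its own attractiveness and falls with that of each competitor. We prove that the second half of this property already yields a PTAS.

**Outline.** Section 1.1 defines the models we study. Section 1.2 reviews earlier work, and Section 1.3 states our results.

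### 1.1 Ordered choice models and assortment optimization

**Choice and revenue.** Let $\mathcal U=[n]$ be the set of products, with prices $r_i\ge0$, and let $0$ be the no-purchase option. A choice model specifies the probability $\pi(i,S)$ that product $i\in S$ is bought when $S\subseteq\mathcal U$ is offered. We write
$$\rho(i,S)=r_i\,\pi(i,S),\qquad R(S)=\sum_{i\in S}\rho(i,S).$$
The model is *regular* if $\pi(i,S)\ge\pi(i,T)$ whenever $i\in S\subseteq T$. We abbreviate $S\cup\{j\}$ and $S\setminus\{j\}$ to $S+j$ and $S-j$.

**Definition 1.1.** Partition $\mathcal U$ into $w$ linearly ordered sets, called *chains*. A choice model is *$w$-ordered* with respect to these chains if
$$\pi(i,S+j)\ \le\ \pi(i,S+j') \tag{1}$$
whenever $i\in S$, the products $j,j'\notin S$ lie in the same chain, and $j$ precedes $j'$. When $w=1$, the model is *ordered*.

**Examples.** A model is simply scalable if $\pi(i,S)=F_{|S|}(u_i;(u_j)_{j\in S-i})$ for some scale $u$, where each $F_m$ is increasing in its first argument, and symmetric and decreasing in the others. Sorting by $u$ shows that such a model is ordered. The multinomial logit (MNL) model is a special case.

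Utilities $\mu_j+\xi_j$ without ties also give an ordered model, provided that the noise terms $\xi_j$ are exchangeable given the no-purchase utility. They may be strongly dependent. Finally, since (1) is linear in $\pi$, it survives arbitrary mixing of models with the same chains.

**The optimization problem.** We are given the prices, the chains, and an oracle for $\pi(i,S)$. The *type* of an assortment lists how many products it takes from each chain. A *cardinality constraint* is any efficiently testable restriction on the type. A *budget constraint* has the form $\sum_{i\in S}c_i\le B$, with $c_i\ge0$. We denote the largest revenue of a feasible assortment by $\mathrm{OPT}$. Running times count queries and arithmetic operations, and omit a fixed polynomial in the input length.

### 1.2 Known results and open questions

**General models.** Aouad et al. (2018) proved that assortment optimization under a distribution over rankings is NP-hard to approximate within $O(n^{1-\epsilon})$. For regular models, Berbeglia and Joret (2020) gave guarantees that deteriorate with the number or the range of the prices. Udwani (2021) used a different ordering property, submodular order, to obtain constant factors for constrained problems. Bowers et al. (2025) gave a PTAS for explicitly specified independent utilities.

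**The Mallows model.** Désir et al. (2016, 2021) initiated the study of Mallows-based assortments. Their approximation schemes need structural assumptions, or have running times that depend on the concentration parameter or the price range. Rieger and Segev (2024) removed these restrictions for one segment, in quasi-polynomial time. Segev (2026) then reproduced the Mallows choice probabilities by independent utilities and invoked the scheme of Bowers et al. This solves the unconstrained single-segment problem in $n^{\tilde O(1/\epsilon^2)}$ time.

**Main open questions.** The concluding section of Segev (2026) motivates the following questions.

- *Beyond the classical model?* Do the generalized Mallows model (Fligner and Verducci, 1986, 1988) and the top-$k$ Mallows models (Chierichetti et al., 2018; Haddadan and Ahmadian, 2025) have independent-utility representations? Do they have approximation schemes?
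- *Beyond one segment?* Mixing destroys independence. Which mixtures remain tractable?

### 1.3 Main results and technical highlights

Section 2 shows that generalized Mallows choices need not have an independent-utility representation. Our main theorem does not rely on one.

**Theorem 1.2.** *For every $\epsilon\in(0,1/2]$, every $w$-ordered choice model, and every cardinality constraint, a feasible assortment with revenue at least $(1-\epsilon)\mathrm{OPT}$ can be computed deterministically in $n^{O((w/\epsilon)\log(1/\epsilon))}$ time. For regular models, the same holds under any fixed number of budget constraints.*

Section 5 defines the ranking models in the next theorem, verifies (1) for them, and implements their oracles.

**Theorem 1.3.** *Under any fixed number of budget constraints, each of the following models has an $n^{O((w/\epsilon)\log(1/\epsilon))}$-time approximation scheme.*

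1. *The Mallows model, with $w=1$.*
2. *Every multistage ranking model with nonincreasing stage probabilities, with $w=1$. This includes the generalized Mallows model with arbitrary stage-dependent concentration parameters.*
3. *The Mallows models defined by Spearman's footrule and Spearman's rho, with $w=1$.*
4. *The top-$k$ Mallows model, with $w=2$. For its item-weighted generalization, $w=\Lambda+1$, where $\Lambda$ is the length of the longest strictly increasing subsequence of the weights.*
5. *Any mixture of arbitrarily many such segments or MNL segments, all of which are $w$-ordered with respect to the same chains.*

*The schemes are deterministic unless they involve items 2 or 3, in which case they succeed with high probability.*

Item 1 recovers the approximation scheme of Segev (2026), with a smaller exponent and with constraints. Item 5 gives $w=1$ for every Mallows mixture whose modal rankings agree on the products. The segments may differ arbitrarily in their concentration and in the position of the no-purchase option. To our knowledge, no PTAS was known for items 2–5.

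Our last theorem shows that Theorem 1.2 is nearly tight, and that it does not extend to segments with different orders.

**Theorem 1.4.** *Consider unconstrained assortment optimization, randomized algorithms that succeed with probability at least $1/2$, and sufficiently large $n$.*

1. *For every $w\ge1$ and $\epsilon\le1/100$, a $(1-\epsilon)$-approximation for regular $w$-ordered models requires $n^{\Omega(w/\epsilon)}$ queries.*
2. *For mixtures of two regular ordered models with different orders, any approximation ratio above $15/16$ requires $n^{\Omega(\log n)}$ queries, even with an oracle for each segment.*
3. *For mixtures of $K$ regular ordered models, with an oracle for each segment, $n^{O(K^2\log n/\epsilon)}$ time suffices for a $(1-\epsilon)$-approximation.*

**Technical overview.** We summarize an assortment by the positions of $O(\log n/\epsilon)$ of its products in each chain, taken at geometrically growing ranks. Rieger and Segev (2024) used a related partition into $O(\log n/\epsilon)$ intervals, together with stochastic inequalities for the Mallows model. Enumerating these positions takes quasi-polynomial time.

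We instead enumerate the revenue earned between consecutive positions. There are only polynomially many rounded revenue vectors, by a counting argument of Chekuri and Khanna (2005). The difficulty is to recover the positions from the revenues, since the revenue of each interval depends on all the other intervals.

Our main step resolves this circularity by a monotone iteration, in the spirit of Tarski (1955). All positions start at the weak end of their chains, where (1) makes every revenue estimate optimistic. If an interval misses its target even under these estimates, then its left endpoint is too far to the right, and we move it one step. No endpoint ever passes its optimal position.

## 2 Generalized Mallows Choices Cannot Be Generated by Independent Utilities

The stagewise generalized Mallows model builds a ranking from the top. At stage $t$, it selects the $v$-th remaining alternative in the modal order with probability proportional to $e^{-\theta_tv}$. Equal parameters give the Mallows model.

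**Proposition 2.1.** *For the modal order $0,1,2$ and parameters $\theta_1=0$, $\theta_2=\ln3$, no independent utilities with a fixed tie-breaking order reproduce the choice probabilities.*

*Proof.* We use an inequality of Sattath and Tversky (1976). Under independent utilities, the events "$0$ beats $1$" and "$0$ beats $2$" are independent given the utility of $0$. Both conditional probabilities are nondecreasing in that utility. Hence, by Chebyshev's association inequality, the no-purchase probabilities satisfy
$$\pi(0,\{1,2\})\ge\pi(0,\{1\})\,\pi(0,\{2\}).$$
In our example, the left side is $\frac13=\frac{48}{144}$. Each factor on the right is $\frac13+\frac13\cdot\frac34=\frac7{12}$, so their product is $\frac{49}{144}$. ∎

## 3 Approximation Scheme: Technical Overview

This section proves Theorem 1.2 for cardinality constraints, using three lemmas whose proofs appear in Section 4. Budget constraints are treated in Appendix A.1.

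Let $p=\lceil4/\epsilon\rceil$ and $\delta=\mathrm{OPT}/(pn)$. We may assume that $\mathrm{OPT}>0$. For later use, we only require the oracle to return a number $\tilde\rho(i,S)\ge0$ within $\delta$ of $\rho(i,S)$.

### 3.1 Milestone I: From profiles to revenue estimates

**Dominance.** Write $S\preceq T$ if $|S\cap P|\le|T\cap P|$ for every prefix $P$ of every chain. For sets of the same type, this means that in each chain, the $t$-th product of $S$ comes no earlier than the $t$-th product of $T$, for all $t$.

**Lemma 3.1.** *If $S\preceq T$ have the same type and $i\in S\cap T$, then $\rho(i,S)\ge\rho(i,T)$.*

**Checkpoints.** Fix an optimal assortment $S^*$. We guess its type, among at most $(n+1)^w$ options, and discard the chains that it does not use. The following definitions are made separately in each remaining chain.

Number the products of the chain $1,\dots,\nu$, and let $m$ be the guessed number of offered products in it. Define
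$$t_1=1,\qquad t_{k+1}=\min\{m+1,\ \lfloor(1+1/p)t_k\rfloor+1\},$$
stopping at $t_{L+1}=m+1$. We call $k\in[L]$ a *block*, of size $b_k=t_{k+1}-t_k$. By construction,
$$b_1+\dots+b_k=t_{k+1}-1\le(1+1/p)\,t_k. \tag{2}$$
Since $m\ge t_L\ge(1+1/p)^{L-1}\ge2^{(L-1)/p}$, the total number of blocks in all chains is
$$J\le w(1+p\log_2n).$$
Sums over $k$ will range over all $J$ blocks, and $k+1$ always refers to the same chain as $k$.

**Profiles.** A *profile* $\ell$ assigns an integer $\ell_k$ to each block, with $\ell_{L+1}=\nu+1$ fixed. Its $k$-th *window* is $I_k=[\ell_k,\ell_{k+1})$. The profile is *admissible* if, in every chain, $\ell_1\ge1$ and $\ell_{k+1}-\ell_k\ge b_k$ for all $k$.

The *optimal profile* $\ell^*$ lets $\ell_k^*$ be the $t_k$-th product of $S^*$ in its chain. The set $S_k^*=S^*\cap[\ell_k^*,\ell_{k+1}^*)$ has exactly $b_k$ products, so $\ell^*$ is admissible. Put
$$\rho_k^*=\sum_{i\in S_k^*}\rho(i,S^*),\qquad\text{so that}\qquad\sum_k\rho_k^*=\mathrm{OPT}.$$

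**Reference assortments.** For an admissible profile $\ell$, define $A(\ell)$ as follows. In each chain, take $\ell_1$ and the last $b_k$ positions of each interval $(\ell_k,\ell_{k+1}]$, and delete the fictitious position $\nu+1$. This assortment has the guessed type, and its $t_k$-th product is $\ell_k$.

For a product $i$ lying in some window, let $a$ be the last product of $A(\ell)$ in the chain of $i$ with $a\le i$. Define
$$A_i(\ell)=A(\ell)-a+i,\qquad s_i(\ell)=\rho(i,A_i(\ell)).$$
We call $s_i(\ell)$ the *score* of $i$, and write $\tilde s_i$ for the oracle's estimate of it. The next two lemmas say that scores are optimistic for the optimal assortment, and that they can nearly be realized.

**Lemma 3.2.** *If $\ell$ is admissible and $\ell\ge\ell^*$, then $s_i(\ell)\ge\rho(i,S^*)$ for every $i\in S^*$ that lies in a window.*

**Lemma 3.3.** *Let $\ell$ be admissible, and let $C$ consist of at most $b_k$ products from each window $I_k$. Given weights $x_i\ge0$, we can find in polynomial time a set $C'\subseteq C$ and an assortment $S\supseteq C'$ of the guessed type such that*
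$$\sum_{i\in C'}x_i\ge\frac p{p+1}\sum_{i\in C}x_i\qquad\text{and}\qquad\rho(i,S)\ge s_i(\ell)\ \text{ for all } i\in C'.$$

### 3.2 Milestone II: From revenue targets to a profile

**The descent.** Suppose we are given a target $v_k\ge0$ for each block. Initialize $\ell_k=\nu-m+t_k$, which is the profile of the last $m$ products of the chain. Then repeatedly apply the first applicable rule below.

1. If some $\ell_k<1$, abort.
2. If $\ell_{k+1}-\ell_k<b_k$ for some $k$, decrease one such $\ell_k$ by one.
3. Otherwise, $\ell$ is admissible. Query the scores, and let $C_k$ consist of $b_k$ products of $I_k$ with the largest estimated scores. If $\sum_{i\in C_k}\tilde s_i<v_k$ for some $k$, decrease one such $\ell_k$ by one. If there is no such $k$, stop.

The descent ends within $nJ+1$ rounds, each using at most $n$ queries. If it stops in rule 3, we apply Lemma 3.3 to $C=\bigcup_kC_k$ with weights $\tilde s_i$. The resulting assortment $S$ satisfies
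$$R(S)\ \ge\ \sum_{i\in C'}s_i(\ell)\ \ge\ \frac p{p+1}\sum_kv_k-n\delta. \tag{3}$$
This bound holds whether or not our guesses are correct.

**Lemma 3.4.** *If the guessed type is that of $S^*$, and $v_k\le\max\{0,\rho_k^*-b_k\delta\}$ for all $k$, then the descent does not abort.*

*Proof.* We show that $\ell\ge\ell^*$ throughout, which excludes rule 1. This holds initially. Suppose that it holds at the start of a round, and consider a block with $\ell_k=\ell_k^*$.

Since $\ell_{k+1}\ge\ell_{k+1}^*$, the window $I_k$ contains $S_k^*$. It therefore has length at least $b_k$, and rule 2 does not decrease $\ell_k$. If rule 3 is reached, Lemma 3.2 gives
$$\sum_{i\in C_k}\tilde s_i\ \ge\ \sum_{i\in S_k^*}\tilde s_i\ \ge\ \max\{0,\rho_k^*-b_k\delta\}\ \ge\ v_k.$$
So rule 3 does not decrease $\ell_k$ either. Only coordinates with $\ell_k>\ell_k^*$ are decreased, and the invariant is preserved. ∎

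### 3.3 Final algorithm and approximation guarantee

**Estimating the optimum.** Consider a feasible type and a product $i$ in a chain that this type uses. Let $Z$ be the assortment of this type that contains $i$ and otherwise takes the last products of each chain. Let $\mu$ be the largest value of $\tilde\rho(i,Z)$ over all such pairs.

Each $Z$ is feasible, so $\mu\le\mathrm{OPT}+\delta\le2\,\mathrm{OPT}$. Some $i\in S^*$ has $\rho(i,S^*)\ge\mathrm{OPT}/n$. For this product and the type of $S^*$ we have $Z\preceq S^*$, so Lemma 3.1 gives $\mu\ge\mathrm{OPT}/n-\delta\ge\mathrm{OPT}/(2n)$. Consequently, one of the numbers $V=2^j\mu$, for integers $-1\le j\le\log_2(2n)$, lies in $[\mathrm{OPT}/2,\mathrm{OPT}]$.

**Enumerating the targets.** For every feasible type and every such $V$, set $u=V/(pJ)$. Run the descent with targets $v_k=uy_k$, for every vector of nonnegative integers with $\sum_ky_k\le2pJ$. Among the runs that do not abort, return the assortment of one that maximizes $\sum_kv_k$.

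The number of vectors $y$ is
$$\binom{(2p+1)J}{J}\ \le\ \big(e(2p+1)\big)^J\ =\ n^{O(wp\log p)},$$
which gives the running time in Theorem 1.2.

**Overall approximation guarantee.** Consider the correct type and a value $V\in[\mathrm{OPT}/2,\mathrm{OPT}]$. The vector
$$y_k=\lfloor\max\{0,\rho_k^*-b_k\delta\}/u\rfloor$$
has sum at most $\mathrm{OPT}/u\le2pJ$, so it is enumerated. By Lemma 3.4, this run does not abort. Its targets satisfy
$$\sum_kv_k\ \ge\ \mathrm{OPT}-n\delta-Ju\ \ge\ (1-2/p)\,\mathrm{OPT}.$$
By (3), the returned assortment earns at least
$$\frac p{p+1}\Big(1-\frac2p\Big)\mathrm{OPT}-\frac{\mathrm{OPT}}p\ \ge\ \Big(1-\frac4p\Big)\mathrm{OPT}\ \ge\ (1-\epsilon)\,\mathrm{OPT}.$$

## 4 Revenue Bounds for Reference Assortments

Throughout this section, $N_S(x)$ is the number of products of $S$ among the first $x$ positions of the chain under discussion.

### 4.1 Dominance: Proof of Lemma 3.1

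We use induction on $|S\setminus T|$. Choose a chain in which $S$ and $T$ differ. In this chain, let $j$ be the first product of $T\setminus S$, and let $j'$ be the first product of $S\setminus T$. Both exist because the types agree, and $S\preceq T$ forces $j<j'$.

Let $T'=T-j+j'$. Its counting function differs from that of $T$ only for $j\le x<j'$, where it is smaller by one. For these $x$ we have $N_T(x)\ge N_S(x)+1$. Hence $S\preceq T'$. Since $i\ne j$, the induction hypothesis and (1) give $\rho(i,S)\ge\rho(i,T')\ge\rho(i,T)$. ∎

### 4.2 Optimism: Proof of Lemma 3.2

Let $a_1<\dots<a_m$ be the products of $S^*$ in one chain, and set $a_{m+1}=\nu+1$. For $t\le m$ with $t_k<t\le t_{k+1}$,
$$a_t\ \le\ \ell_{k+1}^*-(t_{k+1}-t)\ \le\ \ell_{k+1}-(t_{k+1}-t).$$
The right side is the $t$-th product of $A(\ell)$. Also $a_1=\ell_1^*\le\ell_1$. Thus $A(\ell)\preceq S^*$.

The set $A_i(\ell)$ replaces a product of $A(\ell)$ by one that comes no earlier, so $A_i(\ell)\preceq A(\ell)\preceq S^*$. Both $A_i(\ell)$ and $S^*$ contain $i$ and have the same type, so Lemma 3.1 applies. ∎

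### 4.3 Realizing the scores: Proof of Lemma 3.3

Write $A=A(\ell)$. The first two steps are performed in each chain separately.

**Thinning.** List the products of $C$ in order, and split them into $p+1$ classes according to their index in this list modulo $p+1$. Obtain $C'$ by deleting a class of least weight. This retains a fraction $p/(p+1)$ of the weight.

For $x<\ell_1$ we have $N_{C'}(x)=0$. For $x\in I_k$, let $y=N_C(x)$, which is at most $(1+1/p)t_k$ by (2). Every class contains at least $\lfloor y/(p+1)\rfloor$ of the first $y$ products of the list. Therefore
$$N_{C'}(x)\ \le\ y-\Big\lfloor\frac y{p+1}\Big\rfloor\ =\ \Big\lceil\frac{py}{p+1}\Big\rceil\ \le\ t_k\ \le\ N_A(x).$$

**Padding.** Obtain $S$ from $C'$ by adding the last unused products of the chain until there are $m$ products. If no added product lies among the first $x$ positions, then $N_S(x)=N_{C'}(x)\le N_A(x)$. Otherwise, $S$ contains every position after $x$, and $N_S(x)=m-(\nu-x)\le N_A(x)$. Thus $S\preceq A$.

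**Comparing revenues.** Fix $i\in C'$, and write $A_i(\ell)=A-a+i$. The counting functions of $A_i(\ell)$ and $A$ differ only in the chain of $i$, for $a\le x<i$. There, since $A$ has no product in $(a,i]$ and $i\in S$,
$$N_{A_i(\ell)}(x)\ =\ N_A(i)-1\ \ge\ N_S(i)-1\ \ge\ N_S(x).$$
Hence $S\preceq A_i(\ell)$, and Lemma 3.1 gives $\rho(i,S)\ge s_i(\ell)$. ∎

## 5 Ordered Ranking Models: Proof of Theorem 1.3

In a ranking model, the customer draws a ranking $\sigma$ of the $n+1$ alternatives and chooses the first member of $S^+=S\cup\{0\}$. Every such model is regular.

We first delete all products that violate a budget on their own, so that $\rho(i,\{i\})\le\mathrm{OPT}$ for all $i$. The oracle accuracy $\delta$ is then achieved by any nonnegative estimate of $\pi(i,S)$ with error at most
$$\pi(i,\{i\})/(pn). \tag{4}$$
For randomized estimates, we reduce the failure probability by repetition and take a union bound over all queries.

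### 5.1 A swap criterion

Let $\sigma^{ab}$ be the ranking obtained from $\sigma$ by exchanging the alternatives $a$ and $b$. Conditions like the following are classical in the analysis of rank data; see Critchlow, Fligner, and Verducci (1991).

**Lemma 5.1.** *Partition the $n+1$ alternatives into $w$ chains. Suppose that $\Pr[\sigma]\ge\Pr[\sigma^{ab}]$ whenever $a$ immediately precedes $b$ in a chain and $\sigma$ ranks $a$ ahead of $b$. Then the choice model is $w$-ordered.*

*Proof.* Let $\hat\pi(i,A)$ be the probability that $i$ is ranked first in a set $A$ of alternatives. We prove that $\hat\pi(i,A+j)\le\hat\pi(i,A+j')$ whenever $i\in A$, $j,j'\notin A$, and $j$ precedes $j'$ in a chain. We use induction on the distance between $j$ and $j'$ in the chain.

Suppose that some $h\ne i$ lies between them. If $h\notin A$, replace $j$ by $h$, and then $h$ by $j'$. If $h\in A$, replace $h$ by $j'$, and then $j$ by $h$. Both sequences turn $A+j$ into $A+j'$, and the induction hypothesis applies to each step.

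It remains to treat the cases where $j,j'$ are consecutive in the chain, or $j,i,j'$ are. Let $E$ be the set of rankings in which $i$ is first in $A$ and the three alternatives appear in the order $j,i,j'$. Then
$$\hat\pi(i,A+j')-\hat\pi(i,A+j)=\sum_{\sigma\in E}\big(\Pr[\sigma]-\Pr[\sigma^{jj'}]\big).$$
In the first case, every term is nonnegative by assumption. In the second, we reach $\sigma^{jj'}$ from $\sigma$ through
$$(j,i,j')\ \to\ (i,j,j')\ \to\ (j',j,i)\ \to\ (j',i,j).$$
Each step exchanges two consecutive members of the chain that were ranked in chain order. So no step increases the probability. ∎

In the next three subsections, we label the alternatives $1,\dots,n+1$ in modal order. The no-purchase option may have any label.

### 5.2 Multistage models

At stage $t$, the $v$-th remaining alternative in modal order is selected with probability $f_t(v)$, where each $f_t$ is nonincreasing (Fligner and Verducci, 1988).

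**Order.** Suppose that $a$ is selected before $a+1$. Exchanging them increases the selected index by one at the stage where $a$ was selected, and changes no other index. The probability of the ranking cannot increase, so Lemma 5.1 applies with one chain.

**Oracle.** The indices of $i$ and of the no-purchase option among the remaining alternatives form a Markov chain with $O(n^2)$ states per stage. Backward recursion gives, from every state, the probability that $i$ is selected first of the two. In particular, it gives $\pi(i,\{i\})$.

Reweighting each stage by these probabilities samples a ranking conditioned on this event. The conditional probability that $i$ is first in $S^+$ equals $\pi(i,S)/\pi(i,\{i\})$. By Hoeffding's inequality, polynomially many samples achieve (4).

### 5.3 Spearman distances

Here $\Pr[\sigma]\propto\prod_aM_{a,\sigma(a)}$, where $\sigma(a)$ is the position of $a$ and $M_{a,t}=e^{-\theta\phi(a-t)}$. The footrule has $\phi(x)=|x|$, and Spearman's rho has $\phi(x)=x^2$.

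**Order.** For $a<b$ and $s<t$, convexity gives $\phi(a-s)+\phi(b-t)\le\phi(a-t)+\phi(b-s)$. This is the condition of Lemma 5.1 for one chain.

**Oracle.** Consider the event that $i$ is in position $t$ and all other members of $S^+$ come later. Its probability is $\operatorname{per}(M')/\operatorname{per}(M)$, where $M'$ is obtained from $M$ by setting the forbidden entries to zero. Permanents of nonnegative matrices have a fully polynomial randomized approximation scheme (Jerrum, Sinclair, and Vigoda, 2004). Summing over $t$ gives a multiplicative estimate of $\pi(i,S)$, which achieves (4).

### 5.4 Top-$k$ lists and item-dependent weights

Call the first $k$ alternatives the *center* and the others the *tail*. A list $\tau$ orders $k$ alternatives, and the unlisted ones are tied behind them. Fix a tie penalty $\gamma\in[0,1]$ and weights $\theta_0,\dots,\theta_k\ge0$. For $c\le k$ and $c'>c$, define
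$$\chi(c,c')=\begin{cases}1&\text{if $c'$ is strictly ahead of $c$,}\\ \gamma&\text{if $c$ and $c'$ are both unlisted center alternatives,}\\ 0&\text{otherwise.}\end{cases}$$
If $\tau$ lists $s$ tail alternatives, then
$$\Pr[\tau]\ \propto\ \exp\Big(-\theta_0\binom s2-\sum_{c\le k}\theta_c\sum_{c'>c}\chi(c,c')\Big).$$
The customer chooses uniformly from $S^+$ if none of its members is listed. Equivalently, the list is completed to a ranking uniformly at random.

This is the model of Haddadan and Ahmadian (2025). The case $\theta_1=\dots=\theta_k$ includes the model of Chierichetti et al. (2018). The case $k=n+1$ is the item-weighted generalized Mallows model, and with equal weights it is the Mallows model.

**Order.** Exchanging two tail alternatives preserves the probability, so the tail is one chain. Now let $a<b\le k$ with $\theta_a\ge\theta_b$, and suppose that $a$ is ranked ahead of $b$. If $a$ is unlisted, the exchange leaves the list unchanged. Otherwise, it preserves $s$ and affects the double sum as follows.

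- For $c<a$, the values $\chi(c,a)$ and $\chi(c,b)$ are exchanged, and their total is unchanged.
- For $a<c<b$, neither $\chi(a,c)$ nor $\chi(c,b)$ decreases. The latter uses $\gamma\le1$.
- For $c>b$, the values $\chi(a,c)\le\chi(b,c)$ are exchanged. Their weighted sum does not decrease, since $\theta_a\ge\theta_b$.
- The value $\chi(a,b)$ rises from $0$ to $1$.

So the exchange does not increase the probability. By Dilworth's theorem, the center splits into $\Lambda$ subsequences with nonincreasing weights. Lemma 5.1 then applies with $\Lambda+1$ chains, or with $\Lambda$ chains if the tail is empty. In particular, the Mallows model is ordered.

**Oracle.** We use the insertion description of these models (Désir et al., 2021; Haddadan and Ahmadian, 2025). For each $s$, start from an ordered $s$-tuple of tail alternatives, with weight $e^{-\theta_0\binom s2}$. Then process $c=k,\dots,1$, taking one of two actions.

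- Insert $c$ behind exactly $v$ entries of the current list, multiplying the weight by $e^{-\theta_cv}$.
- Leave $c$ out, multiplying the weight by $e^{-\theta_c(y+\gamma z)}$. Here $y$ is the current length, and $z=k-c-(y-s)$ is the number of center alternatives left out so far.

Every list of final length $k$ arises exactly once, with its correct weight. A dynamic program only needs to record $s$, $c$, $y$, the position of the first listed member of $S^+$ if there is one, and whether this member is $i$. Its initial values are elementary counts of tuples. This computes $\pi(i,S)$ exactly in polynomial time.

### 5.5 Mixtures

An MNL segment is ordered by its preference weights and has an exact oracle. Both (1) and the error bound (4) are preserved under mixing. This completes the proof of Theorem 1.3. ∎

For a Mallows mixture, the chains can be computed from the input. Say that $j$ is above $j'$ if every modal ranking places $j$ first. Bipartite matching finds a minimum chain partition of this partial order. Thus $w$ is the largest number of products such that the modal rankings disagree on every pair of them. The exponent depends on this quantity and not on the number of segments.

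## 6 Query Lower Bounds

We prove parts 1 and 2 of Theorem 1.4. Part 3 is proved in Appendix A.2. We allow a query to return all choice probabilities of an assortment.

**Codes.** For every $D$, there is a set $\mathcal C_D\subseteq\{0,1\}^D$ of at least $e^{D/8}/(D+1)$ words with the following properties. All words have the same number of ones. For distinct $c,c'\in\mathcal C_D$, at least $D/8$ coordinates are $1$ in $c$ and $0$ in $c'$.

Indeed, a Hamming ball of radius $D/4$ has at most $2^De^{-D/8}$ points, by Hoeffding's inequality. Greedy selection therefore gives at least $e^{D/8}$ words at pairwise distance above $D/4$. We keep those with the most common number of ones.

**The common argument.** Each construction has a null model and one model for every word $c$ of a code $\mathcal C$, all with the same prices and orders. An assortment *reveals* $c$ if its choice probabilities in model $c$ differ from those in the null model. We will show that each assortment reveals at most one word, and that in model $c$ only an assortment revealing $c$ meets the required ratio.

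Fix the random bits of an algorithm with $Q$ queries, and run it on the null model. Its queries and its output reveal at most $Q+1$ words. For every other word it behaves identically and fails. Averaging over words and random bits gives $Q+1\ge|\mathcal C|/2$.

We reach exactly $n$ products by appending products that are never bought and affect nothing. We also use the following consequence of summation by parts. If the weights $x_i\ge0$ are nonincreasing along each chain and $X(S)=\sum_{i\in S}x_i$, then $S\preceq T$ implies $X(S)\le X(T)$.

### 6.1 The exponent: Proof of Theorem 1.4(1)

**Products.** Let $g=\lfloor1/(100\epsilon)\rfloor$ and $h=\lfloor\frac12\log_2n\rfloor$. Each of the $w$ chains consists of levels $s=1,\dots,h$, and each level consists of groups $y=1,\dots,2g$, in this order. Group $y$ of level $s$ has $2^s$ products, each of weight $x_i=2^{-s}(4g-y)$. The weights are nonincreasing along each chain. There are at most $4gw\sqrt n<n$ of these *ordinary* products.

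In each level, pair group $1$ with group $2$, group $3$ with group $4$, and so on. This gives $D=wgh$ pairs. In each pair, the earlier group has total weight larger by exactly one. The total weight of all ordinary products is at most $M=8gD$.

For $c\in\{0,1\}^D$, let $S_c$ take the earlier group of a pair where $c$ is $1$, and the later group otherwise. All $c\in\mathcal C_D$ have the same value $X(S_c)=X^*$. Put $\Delta=D/8\le X^*$.

Let $c\wedge c'$ be the coordinatewise minimum. A prefix cuts at most one pair, so the prefix counts of $S_{c\wedge c'}$ are the minima of those of $S_c$ and $S_{c'}$. Hence, for distinct $c,c'\in\mathcal C_D$,
$$S\preceq S_c\ \text{ and }\ S\preceq S_{c'}\quad\Longrightarrow\quad X(S)\le X(S_{c\wedge c'})\le X^*-\Delta. \tag{5}$$

**Models.** Add a product $z$ at the end of one chain, and let $S$ denote the set of offered ordinary products. An offered ordinary product $i$ is bought with probability $\eta x_i$ and has price $1/\eta$, where $\eta=1/(2M)$. If offered, $z$ is bought with probability $\eta'\phi(S)$ and has price $1/\eta'$, where $\eta'=\eta\min_ix_i/M$.

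In the null model, $\phi(S)=M-X(S)$. In model $c$,
$$\phi(S)=\max\big\{M-X(S),\ (M-X^*+\Delta)\cdot\mathbb 1[S\preceq S_c]\big\}.$$
These functions take values in $[0,M]$, and $S\preceq T$ implies $\phi(S)\ge\phi(T)$. So all models are regular and $w$-ordered. By the choice of $\eta'$, even the no-purchase probability is nonincreasing in the assortment.

**Analysis.** An assortment reveals $c$ only if $S\preceq S_c$ and $X(S)>X^*-\Delta$. By (5), it reveals at most one word. In model $c$, an assortment that does not reveal $c$ earns at most $M$, while $S_c+z$ earns $M+\Delta$. Since
$$\frac M{M+\Delta}=1-\frac1{64g+1}<1-\epsilon\qquad\text{and}\qquad|\mathcal C_D|=n^{\Omega(w/\epsilon)},$$
the bound follows. ∎

### 6.2 Two orders: Proof of Theorem 1.4(2)

**Products.** There are levels $s=1,\dots,h$. Level $s$ has groups $0,\dots,2^h-1$, each with $33^s$ products of weight $x_i=33^{-s}$. This uses at most $2\cdot66^h$ products, so we may take $h=\Theta(\log n)$.

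Both orders list the levels increasingly. Within a level, order 1 lists the groups increasingly, and order 2 lists them decreasingly. Write $\preceq_1$ and $\preceq_2$ for the two dominance relations.

For each sequence $c^{(1)},\dots,c^{(h)}$ of words in $\mathcal C_h$, form the vector $c=\sum_t2^{h-t}c^{(t)}$. These vectors form a code $\mathcal C$ of size $2^{\Omega(h^2)}=n^{\Omega(\log n)}$. Considering the first word in which two sequences differ shows that distinct $c,c'\in\mathcal C$ have $c_s>c_s'$ in at least $h/8$ levels. Let $S_c$ consist of group $c_s$ in every level $s$, so that $X(S_c)=h$.

We claim that for distinct $c,c'\in\mathcal C$,
$$S\preceq_1S_c\ \text{ and }\ S\preceq_2S_{c'}\quad\Longrightarrow\quad X(S)\le\tfrac{15}{16}h. \tag{6}$$
Both $S_c$ and $S_{c'}$ have fewer than $33^s/32$ products in the levels before $s$. Hence the weight of $S$ in level $s$ is at most $1+\frac1{32}$. Moreover, within level $s$, the set $S$ has weight at most $\frac1{32}$ in the groups below $c_s$, and at most $\frac1{32}$ in the groups above $c_s'$. When $c_s>c_s'$, these two ranges cover the level. Summing over levels gives $X(S)\le\frac78h+\frac2{32}h$, which proves (6).

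**Models.** The two segments are equally likely. All prices are $1/\eta$, where $\eta=1/X(\mathcal U)$. In segment $\kappa$, product $i\in S$ is bought with probability $\eta x_if_\kappa(S)$, where $f_\kappa(S)\in\{0,1\}$ is defined as follows.

- In every model, $f_2(S)=1$ exactly when $S\preceq_2S_{c'}$ for some word $c'$.
- In the null model, $f_1(S)=1$ exactly when $S\preceq_1S_{c'}$ for at least two words $c'$.
- In model $c$, we additionally set $f_1(S)=1$ when $S\preceq_1S_c$.

Each segment is regular and ordered with respect to its own order, and $R(S)=X(S)(f_1(S)+f_2(S))/2$.

**Analysis.** An assortment $S$ reveals $c$ only if $c$ is the unique word with $S\preceq_1S_c$. In model $c$, the assortment $S_c$ earns $h$.

Now suppose that $S$ does not reveal $c$. If exactly one of $f_1(S),f_2(S)$ equals one, then $X(S)\le h$ and $R(S)\le h/2$. If both equal one, then $S$ is dominated by two words in order 1 and by some word in order 2. One of the former differs from the latter, so (6) gives $R(S)\le\frac{15}{16}h$. ∎

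## 7 Concluding Remarks

**Beyond single purchases.** The proof of Theorem 1.2 never uses that the choice probabilities sum to at most one. It applies to any nonnegative expected demands that satisfy (1), including those of customers who buy several products.

**Unordered concentration parameters.** Stage-dependent concentration parameters may be arbitrary in Theorem 1.3. Item-dependent weights give a PTAS only when $\Lambda$ is bounded, for instance when they are nonincreasing or take a bounded number of values. We have not resolved the case of arbitrary item weights.

**Segments with unrelated orders.** For a fixed number of Mallows segments with arbitrary modal rankings, Theorem 1.4(3) gives a quasi-polynomial scheme without parametric restrictions. We do not prove a PTAS for this case. Our lower bounds concern the oracle model, and their instances need not be distributions over rankings. They show that a PTAS for such mixtures must use more than the order within each segment.

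## A Additional Proofs

### A.1 Budget constraints in Theorem 1.2

Let the model be regular, with $d$ budget constraints. Set $p=\lceil(2d+5)/\epsilon\rceil$ and $\delta=\mathrm{OPT}/(pn)$, and delete the products that are infeasible on their own. By regularity, $\max_i\rho(i,\{i\})$ lies in $[\mathrm{OPT}/n,\mathrm{OPT}]$. This supplies the candidates for $V$ as in Section 3.3.

**Creating slack.** Let $H$ consist of the $p$ products of $S^*$ with the largest contributions $\rho(i,S^*)$, or all of $S^*$ if it has fewer. Every product of $T=S^*\setminus H$ contributes at most $\mathrm{OPT}/p$.

For each constraint $c(S)\le B$ with $c(T)>0$, sort the products of $T$ with positive cost by increasing $\rho(i,S^*)/c_i$. Mark the shortest initial segment whose cost is at least $c(T)/p$. Without its last product, this segment contributes at most $\mathrm{OPT}/p$, so in total it contributes at most $2\,\mathrm{OPT}/p$.

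Let $G$ be $S^*$ without the marked products. By regularity, $R(G)\ge(1-2d/p)\mathrm{OPT}$. For every constraint,
$$c(G\setminus H)\le(1-1/p)B',\qquad\text{where } B'=B-c(H).$$
We guess $H$ among the feasible sets of size at most $p$, reset its costs to zero, and replace each $B$ by $B'$. Any set that satisfies the new constraints also satisfies the original ones.

**Block allowances.** We run the algorithm of Section 3 over all types, and analyze it with $G$ in place of $S^*$. Lemmas 3.1–3.3 do not use the optimality of $S^*$.

For each constraint, we additionally guess an allowance for every block. The allowances are multiples of $B'/(pJ)$ with total at most $B'$. There are at most $(e(p+1))^{dJ}$ possibilities. Rounding up the new costs of the blocks of $G$ gives one of them, because of the slack created above.

**The modified descent.** In rule 3, the set $C_k\subseteq I_k$ must now have at most $b_k$ products and respect the $d$ allowances of block $k$. Maximizing its estimated score is a knapsack problem with $d+1$ constraints. The algorithm of Frieze and Clarke (1984) gives a $(1-1/p)$-approximation to this problem in $n^{O(dp)}$ time. We decrease $\ell_k$ only if the score it finds is below $(1-1/p)v_k$.

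Suppose that the guesses are correct and $\ell_k=\ell_k^*$. Then the $k$-th block of $G$ is feasible for this knapsack problem, and has estimated score at least $v_k$. So the proof of Lemma 3.4 still applies.

When the descent stops, we output the set $C'$ of Lemma 3.3, without padding. It satisfies the budgets, and regularity gives $\rho(i,C')\ge\rho(i,S)\ge s_i(\ell)$ for all $i\in C'$. The correct run has $\sum_kv_k\ge R(G)-2\,\mathrm{OPT}/p$. Hence the returned assortment earns at least
$$\Big(1-\frac1p\Big)^2\Big(1-\frac{2d+2}p\Big)\mathrm{OPT}-\frac{\mathrm{OPT}}p\ \ge\ (1-\epsilon)\,\mathrm{OPT}.$$
For fixed $d$, the running time is $n^{O(wp\log p)}$. ∎

### A.2 Proof of Theorem 1.4(3)

Let segment $\kappa$ have probability $\lambda_\kappa$ and revenue contributions $\rho_\kappa$. Set $p=\lceil K/\epsilon\rceil$. Guess $m=|S^*|$ and the optimal profile $\ell^\kappa$ in each of the $K$ orders. There are $n^{O(KL)}$ possibilities, where $L=O(p\log n)$.

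Keep only the products that lie in a window of every order, and assign them the weights
$$x_i=\sum_\kappa\lambda_\kappa\,\rho_\kappa\big(i,A_i(\ell^\kappa)\big).$$
Find a maximum-weight set $C$ with at most $b_k$ products in the $k$-th window of each order. Dynamic programming over the vector of window counts does this in $n^{O(KL)}$ time. For the correct guess, $S^*$ is a candidate, and its weight is at least $\mathrm{OPT}$ by Lemma 3.2.

Apply Lemma 3.3 once for each order, each time to the thinned set left by the previous application. The final set $C'$ retains a fraction $(p/(p+1))^K\ge1-\epsilon$ of the weight. It is contained in each of the $K$ padded assortments. By regularity, $\rho_\kappa(i,C')\ge\rho_\kappa(i,A_i(\ell^\kappa))$ for all $i\in C'$ and all $\kappa$. Thus $R(C')\ge(1-\epsilon)\mathrm{OPT}$, and we return the best set found over all guesses. ∎
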